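\documentclass{article}
\usepackage[total={6in,8in}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\link}{\rightsquigarrow}
\DeclareMathOperator{\intr}{int}

\title{Stable limit cycles of mean-based learning:\\ easy to recognize, hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biggar and Papadimitriou recently gave a spectral test for the stability of a periodic sequence of profiles under two dynamics, best-response and the replicator. We show that the strict form of their test exactly characterizes asymptotic stability under \emph{every} mean-based dynamic. This class includes follow-the-regularized-leader with any bounded regularizers, multiplicative weights with any fixed step size, and discrete fictitious play, and different players may use different rules. We also extend their theorem on cyclic sink equilibria from the replicator to regularized learning in continuous and discrete time. Finally, we determine the complexity of finding stable cycles, which they left open. In two-player games, the existence of a stable cycle is NP-complete, and the existence of a stable periodic walk of unrestricted length is undecidable. The construction also refutes their conjecture that stable cycles of two-player games alternate between the players.
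\end{abstract}

\section{Introduction}

The oldest example of learning that fails to settle down is a cycle. In Shapley's $3\times3$ game \cite{Sha}, fictitious play runs through six profiles forever, staying longer at each of them on every lap. Jordan \cite{Jor} found the same behavior in a three-player game, and Gaunersdorfer and Hofbauer \cite{GH} showed that the replicator dynamic follows the same cycles. If the long-run behavior of learning is taken as the prediction for a game \cite{PP}, then such cycles are solutions in their own right, and one would like both to recognize them and to find them.

Biggar and Papadimitriou \cite{BP} addressed recognition for best-response dynamics (BRD) and the replicator dynamic (RD). They attach a \emph{Poincar\'e matrix} to each closed walk in the preference graph, relate stability under BRD to its leading eigenvector, and transfer stability between BRD and RD. They also show that a cycle without outgoing arcs is an attractor of RD. Their transfer argument integrates the logistic function, and so is specific to RD. Abbadi, Laraki and Mertikopoulos \cite{ALM} record the extension to other dynamics as an open question. The paper \cite{BP} itself asks whether finding a stable cycle is in P or is NP-complete, and conjectures that in two-player games the players take turns along every stable cycle. We answer these three questions.

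\subsection*{Our contributions}

Call a dynamic \emph{mean-based} if its players approximately maximize cumulative payoff, with an error that is sublinear in time. Our main result, Theorem~\ref{thm:main}, is that \emph{in every finite game, a closed walk is stable under one mean-based dynamic if and only if it is stable under all of them, if and only if it passes a polynomial-time spectral test}. The limit cycle is also the same for all these dynamics. We assume no smoothness, no small step sizes, and no genericity of the game.

Stability here means asymptotic stability in payoff space (Definition~\ref{def:stable}). This is stronger than the notion in \cite{BP}, so our sufficient condition concludes more and our necessary condition assumes more. Some strengthening is unavoidable: under the literal definition of \cite{BP}, even BRD and RD disagree in a degenerate game (Example~\ref{ex:literal}). For RD and similar flows we also prove a converse that starts from any set of initial conditions of positive measure (Proposition~\ref{prop:weak}).

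Our second result, Theorem~\ref{thm:sink}, is that \emph{a cyclic sink equilibrium of length greater than four is asymptotically stable under regularized learning with any steep separable regularizers}, in continuous or discrete time.

Our third result, Theorem~\ref{thm:hard}, concerns two-player games with payoffs from a fixed finite set. \emph{It is NP-complete to decide whether there is a stable cycle, and undecidable whether there is a stable closed walk.} Thus the NP upper bound observed in \cite{BP} depends on a bound on the length of the walk. Both lower bounds also hold for BRD under the definition of stability in \cite{BP}. One gadget from the reduction gives a $3\times4$ counterexample to the alternation conjecture (Proposition~\ref{prop:alt}).

\subsection{Related work}

The linear return map of fictitious play, and the use of its determinant, go back to Krishna and Sj\"ostr\"om \cite{KS}. We take from \cite{BP} its factorization along arcs, the spectral condition, and the use of Perron--Frobenius theory for sink cycles. Similar matrices govern heteroclinic cycles of smooth flows \cite{Pod}. Alishah, Duarte and Peixe \cite{ADP} show that rescaled return maps of replicator-type flows converge, with their derivatives, to piecewise linear maps.

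The idea of treating a learning rule as a vanishing perturbation of BRD comes from \cite{HSV,BHS,VZ}. Those papers relate limit sets of time averages to invariant sets and attractors of BRD, and our sufficient condition is in their spirit. We control the exact order in which profiles are played, and we prove a converse. The name ``mean-based'' is adapted from \cite{BMSW}. For regularized dynamics, \cite{ALM} characterizes the stable subgames and gives a payoff-dependent sufficient condition for other sets. That condition does not cover all cyclic sink equilibria.

Replicator dynamics can simulate Turing machines \cite{AFP}. Hirota \cite{Hir} recently used a geometrically growing clock and counter machines to show that the probability of converging to a strict equilibrium can be noncomputable. Our reduction shares these two ingredients. However, those simulations only need to follow selected initial conditions. We must exclude stable cycles everywhere in the game when the machine does not halt, and obtain an attracting cycle when it does.

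\subsection*{Preliminaries}

A game has players $1,\dots,N$, disjoint finite strategy sets $S_i$, and utilities $u_i$. We identify a pure profile with the set of strategies it uses. The \emph{preference graph} has an arc $p\to q$ when $q$ arises from $p$ by a strictly profitable unilateral deviation. The gain is the \emph{weight} of the arc. A \emph{cycle} is a closed walk without repeated profiles.

\emph{Payoff space} is $V=\prod_i(\real^{S_i}/\real\mathbf 1)$. A point $w\in V$ gives each strategy a score, up to one additive constant per player. The \emph{gap} of $s\in S_i$ is
\[
g_s(w)=\max_{r\in S_i}w_r-w_s,
\]
and $s$ is a \emph{leader} if its gap is zero. We use the norm $\|w\|=\max_s g_s(w)$, for which gaps are $1$-Lipschitz. A profile $p$ defines $v(p)\in V$ by $v_s(p)=u_i(s,p_{-i})$. For a distribution $x$ over profiles, $v(x)$ is the expectation of $v(p)$, and $x_s$ is the probability that $s$ is used.

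\subsubsection*{Learning dynamics}

A \emph{trajectory} is a measurable path $x(t)$ of distributions, together with scores $w(t)=w(0)+\int_0^t v(x(\tau))\,d\tau$. Its \emph{slack} at time $t$ is $\sum_s x_s(t)g_s(w(t))$. A \emph{dynamic} is a family of trajectories that contains at least one from every $w(0)\in V$.

\begin{defn}[Mean-based dynamics]
A dynamic is \emph{mean-based} if there is a positive nondecreasing function $f$, with $f(y)/y\to0$ as $y\to\infty$, such that each of its trajectories has slack at most $f(\|w(0)\|+t)$ at every time $t$.
\end{defn}

BRD, in the payoff-space form used in \cite{BP}, consists of the trajectories with zero slack. More generally, suppose player $i$ chooses a mixed strategy maximizing
\begin{equation}\label{eq:ftrl}
\langle x^i,\tilde w^i(t)\rangle-h_i(x^i)/\gamma_i(t),
\end{equation}
where $h_i$ is a bounded regularizer, $\gamma_i$ is a positive nonincreasing learning rate, and $\tilde w$ is an estimate of $w$. Comparison with a pure leader shows that this player contributes at most $(\sup h_i-\inf h_i)/\gamma_i(t)+\|\tilde w(t)-w(t)\|$ to the slack. The dynamic is therefore mean-based whenever $t\gamma_i(t)\to\infty$ and the estimation error is bounded.

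Taking $\tilde w=w$ gives continuous-time follow-the-regularized-leader (FTRL), and the entropic regularizer gives RD. Holding play constant on unit intervals, with $\tilde w(t)=w(\lfloor t\rfloor)$, gives discrete FTRL, multiplicative weights and fictitious play. Optimism and bounded delays change $\tilde w$ only by a bounded amount.

\subsection{Stable periodic play}

Let $c=p_1,\dots,p_K$ be a closed walk, with indices extended periodically. The arc $p_k\to p_{k+1}$ replaces a strategy $a_k$ by a strategy $b_k$ and has weight $W_k>0$. Put
\[
\ell_k(w)=w_{b_k}-w_{a_k},\qquad H_k=\ker\ell_k,\qquad H=H_0=H_K .
\]
A player's own choice does not affect that player's scores, so
\begin{equation}\label{eq:key}
\ell_k(v(p_k))=\ell_k(v(p_{k+1}))=W_k .
\end{equation}
A trajectory \emph{follows} $c$ if there are switching times $0=t_0<t_1<\cdots$, tending to infinity, such that on $(t_{k-1},t_k)$ the leaders are exactly the strategies of $p_k$. We then write $w^{(n)}=w(t_{nK})$ for the state after $n$ laps.

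\begin{defn}[Persistence and stability]\label{def:stable}
The walk $c$ is \emph{persistent} under a dynamic if, from every point of some nonempty open subset of $V$, some trajectory follows $c$. It is \emph{stable} if there are a unit vector $\hat w\in H$, an open cone $U\subseteq V$ containing $\hat w$, and a number $R$ with the following property. Every trajectory with $w(0)\in U$, $\ell_0(w(0))\ge0$ and $\|w(0)\|>R$ follows $c$, and, uniformly over these trajectories,
\[
w^{(n)}/\|w^{(n)}\|\to\hat w,\qquad \|w^{(n)}\|/\|w(0)\|\to\infty .
\]
\end{defn}

The definition in \cite{BP} asks only for persistence and a common limit of the normalized trajectories. In particular, the limit may lie on the boundary of its basin. With that freedom, stability does depend on the dynamic.

\begin{ex}\label{ex:literal}
Add to Shapley's game two players with strategies $\{1,2\}$ who do not interact with the original two. Player 3 always receives $0$. Player 4 receives $1$ if both new players choose $2$, and $0$ otherwise. Let $c$ be Shapley's cycle with both new players at strategy $1$. Under BRD their gaps never change, so an open set of trajectories follows $c$ with a common normalized limit. Under RD, player 3 uses strategy $2$ with constant positive probability. Hence player 4 eventually switches, and no trajectory follows $c$. So \cite[Theorem 3.1]{BP} needs a proviso that excludes such cases.
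\end{ex}

\section{The Poincar\'e matrix and the spectral test}

We first recall the construction of \cite{BP} in the form we need. For $s\in S_i$ outside $p_k\cup p_{k+1}$, subtract $w_s$ from the score of player $i$'s strategy in $p_k$. These differences are linear coordinates on $H_k$. Let $F_k$ be the open positive orthant in these coordinates. It consists of the points whose leaders are exactly $p_k\cup p_{k+1}$, and on its closure the coordinates are the gaps.

Moving with velocity $v(p_k)$ until $H_k$ is reached defines a linear map
\[
A_k:H_{k-1}\to H_k,\qquad A_kw=w-\frac{\ell_k(w)}{W_k}\,v(p_k).
\]
For $w\in H$, write $w_k=A_k\cdots A_1w$ and $T_k(w)=-\ell_k(w_{k-1})/W_k$. The \emph{Poincar\'e matrix} is $M=A_K\cdots A_1:H\to H$. Let
\[
P=\{w\in H: w_k\in F_k\text{ for }0\le k\le K\}.
\]
This is an open convex cone in $H$. No arc is followed by its reverse, so $b_k\notin p_{k-1}\cup p_k$, and hence $T_k(w)>0$ on $P$. From $w\in P$, the polygon through $w_0,\dots,w_K$ is therefore a BRD path that spends time $T_k(w)$ at $p_k$.

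\begin{defn}[Spectral test]
The walk $c$ \emph{passes the test} if $M$ has an algebraically simple eigenvalue $\lambda>1$, strictly larger in modulus than all other eigenvalues, with an eigenvector in $P$.
\end{defn}

For rational payoffs, $M$ has polynomial bit size in the game and $K$. The test amounts to comparing the moduli of the roots of its characteristic polynomial and finding the signs of polynomials at $\lambda$. These operations take polynomial time \cite{BPR}.

\begin{lem}[cf.\ \cite{KS}]\label{lem:det}
Each $A_k$ is invertible, and $\det M=1$.
\end{lem}
\begin{proof}
Define a volume form on $H_k$ by $\omega_k(\xi_1,\xi_2,\dots)=\det(v(p_k),\xi_1,\xi_2,\dots)$. By \eqref{eq:key} it is nonzero, and it is unchanged if $v(p_k)$ is replaced by $v(p_{k+1})$. Since $A_k$ adds a multiple of $v(p_k)$ to each vector, it pulls $\omega_k$ back to $\omega_{k-1}$. Finally, $\omega_K=\omega_0$.
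\end{proof}

We will verify the test through the next lemma. It uses the Perron--Frobenius theorem for cones \cite{BePl}: a linear map that preserves a closed, convex, pointed cone with nonempty interior has an eigenvector in that cone whose eigenvalue is the spectral radius.

\begin{lem}[Cone criterion]\label{lem:cone}
Let $L\subseteq V$ be a subspace containing every $v(p_k)$, and let $\cone\subseteq L\cap\overline{F_0}$ be a closed convex cone with $M\cone\subseteq\cone$. Suppose that some orbit in $\cone$ grows exponentially. Suppose also that every $w\in\cone$ with $Mw\ne w$ has an iterate in $P\cap\intr\cone$, where the interior is taken in $L\cap H$. Then $c$ passes the test.
\end{lem}
\begin{proof}
We have $Mw-w\in L\cap H$ for all $w\in H$, so $M$ induces the identity on $H/(L\cap H)$. It thus suffices to study $M$ on $L\cap H$. There its spectral radius is some $\lambda>1$, with an eigenvector $\hat w\in\cone$. This vector is not fixed, so it lies in $P\cap\intr\cone$.

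Put $B=M/\lambda$. For small $z$ and all $n$ we have $\hat w\pm B^nz\in\cone$. As $\cone$ is pointed, the powers of $B$ are bounded. Let $E$ be the real generalized eigenspace of $B$ for the eigenvalues of modulus one. On $E$ the map $B$ is conjugate to an isometry, so every point of $E$ is a limit point of its own orbit.

If $\dim E\ge2$, then $E$ contains a nonzero boundary point $w$ of $\cone$. It is not fixed by $M$, so $B^nw-\epsilon\hat w\in\cone$ for some $\epsilon>0$ and some $n$, and then for all larger $n$. Passing to a limit gives $w-\epsilon\hat w\in\cone$. This puts $w$ in the interior, a contradiction. Hence $\dim E=1$.
\end{proof}

\section{Stable cycles under mean-based dynamics}

\begin{thm}\label{thm:main}
For a closed walk $c$ in the preference graph of a finite game, the following are equivalent.
\begin{enumerate}
\item[(a)] $c$ passes the test.
\item[(b)] $c$ is stable under every mean-based dynamic.
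\item[(c)] $c$ is stable under some mean-based dynamic.
\end{enumerate}
In that case $\hat w$ is the leading eigenvector of $M$, and the cone $U$ can be chosen independently of the dynamic. The time spent at $p_k$ in lap $n+1$, divided by $\|w^{(n)}\|$, tends to $T_k(\hat w)$.
\end{thm}

The proof rests on \eqref{eq:key}. Near a switch we know almost nothing about how the switching player mixes. But the speed at which $b_k$ overtakes $a_k$ depends only on the other players, and their play is almost pure.

\begin{lem}[Shadowing]\label{lem:shadow}
Let $p_0\to\dots\to p_{m+1}$ be a walk, and let $Z$ be a compact set of points $z\in H_0$ with $z_k\in F_k$ for $0\le k\le m$. There are constants $\Theta,\Lambda,\eta_0>0$ such that the following holds for all $z\in Z$ and $0<\eta\le\eta_0$. Suppose a trajectory has $\|w(0)-z\|\le\eta$, $\ell_0(w(0))\ge0$, and slack at most $\eta^2$ on $[0,\Theta]$. Then its sequence of leaders begins $p_1,\dots,p_{m+1}$, and for $1\le k\le m$ its $k$th switch occurs at a time $t_k<\Theta$ with
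\[
\|w(t_k)-z_k\|+|t_k-t_{k-1}-T_k(z)|\le\Lambda\eta .
\]
\end{lem}
\begin{proof}
Let $z(t)$ be the BRD path from $z$, continued for a short time after its $m$th switch, and let $\Theta$ bound its duration. Cut it halfway between consecutive switches into pieces $0,\dots,m$, so that piece $k$ contains $z_k$. By compactness there is $d>0$ such that, on piece $k$, all strategies outside $p_k\cup p_{k+1}$ have gap at least $2d$. The implied constants below depend only on the game, the walk and $Z$.

Assume inductively that $\|w(t)-z(t)\|=O(\eta)$ at the start of piece $k$. Consider that piece for as long as $\|w(t)-z(t)\|\le d$. The strategies outside $p_k\cup p_{k+1}$ then have total probability at most $\eta^2/d$, so \eqref{eq:key} gives
\[
\tfrac{d}{dt}\ell_k(w(t))=W_k+O(\eta^2).
\]
Thus $\ell_k(w(t))$ increases strictly and equals $\ell_k(z(t))+O(\eta)$.

Outside a time window of length $O(\eta)$ around the switch of $z$, it follows that $\ell_k(w(t))$ has the sign of $\ell_k(z(t))$ and modulus at least $\eta$. There, whichever of $a_k,b_k$ is behind has probability at most $\eta$, and so $\dot w=\dot z+O(\eta)$. Inside the window both velocities are bounded. Hence $\|w(t)-z(t)\|=O(\eta)$, and for small $\eta$ this distance never reaches $d$.

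The estimates therefore hold on the whole piece. For $k\ge1$ the leaders change exactly once on it, from $p_k$ to $p_{k+1}$, inside the window. On piece $0$ the leaders are $p_1$ for all $t>0$.
\end{proof}

We apply the lemma after rescaling. If $(x(t),w(t))$ is a trajectory, so is $(x(yt),w(yt)/y)$, and the slack is divided by $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Let $\hat w\in P$ be the unit leading eigenvector. Write $H=\real\hat w\oplus E$ with $E$ invariant. Choose a norm $|\cdot|$ on $E$ and $\kappa<1$ with $|M\xi|\le\kappa\lambda|\xi|$. Choose $\beta>0$ so that $Z=\{\hat w+\xi:|\xi|\le\beta\}$ lies in $P$, and apply Lemma~\ref{lem:shadow} with $m=K$.

Suppose a lap starts, on the side $\ell_0\ge0$, within $\eta y$ of a point $y(\hat w+\xi)\in yZ$. Suppose the slack is at most $\eta^2y$ for the next $\Theta y$ units of time. For small $\eta$ the lap is then completed within this time, and it ends at a point $y'(\hat w+\xi')$ with
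\begin{equation}\label{eq:lap}
|y'/y-\lambda|\le\Lambda'\eta,\qquad |\xi'|\le\kappa|\xi|+\Lambda'\eta,
\end{equation}
where $\Lambda'$ is a constant. Put $\mu=(1+\lambda)/2$. Fix $\eta_1>0$ so small that, for $\eta\le\eta_1$, \eqref{eq:lap} holds and implies $y'\ge\mu y$ and $|\xi'|\le\beta$. Define
\[
U=\bigl\{w\ne0:\bigl\|w/\|w\|-\hat w\bigr\|<\eta_1\bigr\},\qquad D=1+\frac{\Theta\mu}{\mu-1}.
\]

Now take a mean-based dynamic with slack bound $f$. Define $\eta(y)$ by $\eta(y)^2=\sup_{y'\ge y}f(Dy')/y'$, so that $\eta(y)\to0$. Choose $R$ with $\eta(R)\le\eta_1$. For a trajectory as in Definition~\ref{def:stable}, put $y_0=\|w(0)\|$ and $\xi_0=0$.

Suppose it has completed $n$ laps, ending at points $y_j(\hat w+\xi_j)\in y_jZ$ with $y_j\ge\mu y_{j-1}$. For $t\le t_{nK}+\Theta y_n$ we have
\[
\|w(0)\|+t\le y_0+\Theta\sum_{j\le n}y_j\le Dy_n .
\]
So the slack is at most $\eta(y_n)^2y_n$, and \eqref{eq:lap} applies to the next lap. By induction the trajectory follows $c$, with $y_n\ge\mu^ny_0$. For $n\ge1$ the lap starts exactly in $y_nZ$, so
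\[
|\xi_{n+1}|\le\kappa|\xi_n|+\Lambda'\eta(\mu^nR).
\]
Hence $\xi_n\to0$ uniformly, which proves stability. Lemma~\ref{lem:shadow} also gives the claim about times.

\medskip
(b)$\Rightarrow$(c) is immediate.

\medskip
(c)$\Rightarrow$(a). Let $\hat w$ and $U$ witness stability. Call $z\in U\cap H$ \emph{generic} if two conditions hold for every $k\ge0$. First, no coordinate of $z_k$ vanishes. Second, for the arcs leaving $p_{k+1}$, the ratios of the entering strategy's coordinate in $z_k$ to the weight of the arc are distinct. These ratios are the times the strategies need to catch up. Since the $A_k$ are invertible, we have excluded countably many hyperplanes, so generic points are dense.

(\emph{Claim:} if $z$ is generic, then $z_k\in F_k$ for all $k$, and the trajectories from $yz$ satisfy $w(t_k)/y\to z_k$ as $y\to\infty$.)

For large $y$ these trajectories follow $c$. Hence $z\in\overline{F_0}$, and genericity gives $z\in F_0$. Assume the claim up to $k-1$. The BRD path from $z$ then plays $p_1,\dots,p_k$. It leaves $p_k$, because $b_k$ is catching up. By genericity exactly one strategy catches up first, along some arc $p_k\to p'$. Apply Lemma~\ref{lem:shadow} to the walk $p_0,\dots,p_k,p'$ and the rescaled trajectories from $yz$. Their slack on $[0,\Theta]$ is at most $f(y\|z\|+y\Theta)/y$, which tends to $0$. They therefore switch from $p_k$ to $p'$. So $p'=p_{k+1}$, and the claim holds for $k$.

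The limits in Definition~\ref{def:stable} are uniform, so we may let $y\to\infty$ for each fixed $n$, and then use density. We obtain, for every $z\in U\cap H$,
\begin{equation}\label{eq:linear}
M^nz\in\overline P\ \text{ for all }n\ge0,\qquad M^nz/\|M^nz\|\to\hat w,\qquad\|M^nz\|\to\infty .
\end{equation}
The second property gives $M\hat w=\lambda\hat w$ with $\lambda>0$. The third, at $z=\hat w$, gives $\lambda>1$. By the first, $\hat w$ is interior to $\overline P$, so it lies in the open convex set $P$.

Finally, put $B=M/\lambda$. For small $\xi\in H$, both $\hat w+B^n\xi$ and $\hat w-B^n\xi$ lie in the orthant $\overline{F_0}$, so $B^n\xi$ is bounded. By \eqref{eq:linear}, its distance from $\real\hat w$ tends to zero. Thus $B$ has spectral radius less than one on $H/\real\hat w$, and $\lambda$ is simple and strictly dominant.
\end{proof}

\subsection{Sampled play}

Because the slack may grow with time, the theorem also covers sampling noise. Suppose the players run multiplicative weights with fixed step sizes on scores $\tilde w$. In each round they draw a pure profile $p$ from their mixed strategies and add $v(p)$ to $\tilde w$.

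\begin{corol}
If $c$ passes the test, then from every initial state the following has positive probability. After some round, the scores $\tilde w(n)$ stay within $o(n)$ of a trajectory that follows $c$ and converges as in Definition~\ref{def:stable}.
\end{corol}
\begin{proof}
Start a trajectory at $w(0)=\tilde w(0)$, driven by the players' mixed strategies. Then $\tilde w(n)-w(n)$ is a martingale with bounded increments. By Azuma's inequality and a union bound, with probability at least $1/2$ its norm is at most $A(1+n)^{2/3}$ for all $n$, where $A$ depends only on the game. On this event the slack is at most $A'(1+t)^{2/3}$ for a constant $A'$. Theorem~\ref{thm:main}, applied to the family of all trajectories with this slack bound, provides $U$ and $R$.

It remains to reach the corresponding starting region and restart time there. We have $(\lambda-1)\hat w=\sum_kT_k(\hat w)v(p_k)$. So for large $y$ the region is reached by playing each $p_k$ for $\lfloor yT_k(\hat w)\rfloor$ rounds, and then $p_1$ for a bounded number of rounds to make $\ell_0\ge0$. Every finite sequence of profiles has positive probability.
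\end{proof}

\subsection{Basins of positive measure}

For smooth flows, the hypothesis of the converse can be weakened. Consider $\dot w=v(Q(w))$, where $Q$ gives each player a mixed strategy as a $C^1$ function of that player's scores. Assume that the slack is bounded, the Jacobian $DQ$ is symmetric, and its row for strategy $s$ is $O((1+g_s(w))^{-2})$. RD qualifies, since its rows are $O(e^{-g_s(w)})$.

\begin{prop}\label{prop:weak}
Suppose that, from a set of initial points of positive measure, such a flow follows $c$ with $\|w^{(n)}\|\to\infty$ and $w^{(n)}/\|w^{(n)}\|\to\hat w\in P$. Then $M\hat w=\lambda\hat w$, where $\lambda$ is the spectral radius of $M$. Consequently, if $\dim H\ge2$, then $c$ passes the test unless $M$ has a second eigenvalue of modulus exactly $\lambda$, counting multiplicity.
\end{prop}
\begin{proof}
Let $Z\subset P$ be a compact convex neighborhood of $\hat w$. By Lemma~\ref{lem:shadow}, the one-lap map $\Phi$ is defined on $yZ$ for large $y$, and $\Phi(w)=Mw+o(y)$ there. So $M\hat w=\lambda\hat w$ for some $\lambda\ge1$, and $\|w^{(n+1)}\|/\|w^{(n)}\|\to\lambda$ on every orbit with the stated behavior.

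(\emph{Claim:} $D\Phi=M+O(1/y)$ on $yZ$.)

Use the pieces from the proof of Lemma~\ref{lem:shadow}, which now last $O(y)$. On piece $k$, the strategies outside $p_k\cup p_{k+1}$ have probability $O(1/y)$, and their rows and columns of $DQ$ are $O(y^{-2})$. Each player's block of $DQ$ has zero row and column sums. Hence
\[
DQ\,\xi=\phi(t)\,\ell_k(\xi)(e_{b_k}-e_{a_k})+O(y^{-2}\|\xi\|),\qquad \phi=O\bigl((1+|\ell_k(w)|)^{-2}\bigr),
\]
where the $e_s$ are unit vectors. As $\ell_k(w)$ increases at rate $W_k+O(1/y)$, we have $\int|\phi|=O(1)$. Taking $\xi=\dot w$ shows that, over any subinterval, $W_k\int\phi$ equals the change in $x_{b_k}$ up to $O(1/y)$.

Put $\Delta_k=v(p_{k+1})-v(p_k)$. The variational equation is $\dot\xi=\phi\,\ell_k(\xi)\Delta_k+G(t)\xi$, where $\int\|G\|=O(1/y)$. Since $\ell_k(\Delta_k)=0$, Gronwall's inequality gives the following, up to errors $O(\|\xi\|/y)$. A tangent vector $\xi\in H_{k-1}$ at switch $k-1$ is unchanged until piece $k$ begins. It reaches switch $k$ as $\xi+\alpha\ell_k(\xi)\Delta_k/W_k$, where $\alpha$ is the value of $x_{b_k}$ at the switch. The velocity there is $v(p_k)+\alpha\Delta_k+O(1/y)$. Projecting along it onto $H_k$ cancels the terms in $\alpha$ and leaves $A_k\xi$. This proves the claim.

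Suppose the spectral radius exceeds $\lambda$. Choose $\mu$ strictly between them that is not the modulus of an eigenvalue. Split $H=E^+\oplus E^-$ invariantly, with norms in which $M$ stretches vectors of $E^+$ by more than $\mu$ and vectors of $E^-$ by less than $\mu$. The set $\Omega=\bigcup_{y\ge R}yZ$ is convex. Let $Y$ be the set of points whose $\Phi$-orbits stay in $\Omega$ and have the stated behavior.

Suppose two distinct points of $Y$ have difference $\xi$ with $|\xi^+|\ge|\xi^-|$. For large $R$, the claim shows that this inequality persists under $\Phi$ and that $|\xi^+|$ grows by a factor of at least $\mu$ per lap. This is impossible, since both orbits grow at rate $\lambda$. So $Y$ lies in a Lipschitz graph over $E^-$ and is null in $H$. The flow lines through $Y$ then form a null subset of $V$, contrary to the hypothesis.

For the last assertion, a simple and strictly dominant $\lambda$ exceeds $1$ when $\dim H\ge2$, by Lemma~\ref{lem:det}.
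\end{proof}

\section{Cyclic sink equilibria attract regularized learning}

A cycle $c$ is a \emph{sink equilibrium} if, at each $p_k$, every unilateral deviation other than the one to $p_{k+1}$ is strictly unprofitable. Let $\Gamma$ be the set of distributions supported on two consecutive profiles of $c$. This is the union of the edges of strategy space along $c$. A sink cycle of length four is a $2\times2$ subgame, and subgames are treated in \cite{ALM}. We consider longer cycles.

\begin{thm}\label{thm:sink}
Let $c$ be a cyclic sink equilibrium of length $K>4$.
\begin{enumerate}
\item[(a)] $c$ passes the test, so it is stable under every mean-based dynamic.
\item[(b)] Fix a constant bound on the slack. For every $\epsilon>0$ there is $m$ with the following property. If, for some $k$, all strategies outside $p_k\cup p_{k+1}$ have initial gap at least $m$, then $x(t)$ stays within $\epsilon$ of $\Gamma$ and converges to $\Gamma$, uniformly over such trajectories.
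\end{enumerate}
\end{thm}

Part (b) is not a special case of Theorem~\ref{thm:main}, because the initial gaps need not be comparable to one another. To interpret it, take \eqref{eq:ftrl} with constant rates and $h_i(x)=\sum_s\psi_i(x_s)$. Here $\psi_i$ is continuous and strictly convex on $[0,1]$, differentiable on $(0,1]$, and \emph{steep}, meaning $\psi_i'(0+)=-\infty$. The optimality conditions read $\gamma_i(\tilde w_r-\tilde w_s)=\psi_i'(x_r)-\psi_i'(x_s)$, so a small probability forces a large gap. Thus $\Gamma$ is asymptotically stable among fully mixed initial profiles, in continuous or discrete time. For RD, uniformity and continuity of the flow extend this to the boundary, which recovers \cite[Theorem 4.1]{BP} for $K>4$.

\begin{proof}
(a) That $c$ passes the test is due to \cite{BP}; we give a short proof. For $s\notin p_k\cup p_{k+1}$, let $d_{k,s}>0$ be the loss from deviating to $s$ at $p_k$. In gap coordinates, $A_k$ is the nonnegative map
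\begin{equation}\label{eq:positive}
g_s\mapsto g_s+d_{k,s}\,g_{b_k}/W_k,
\end{equation}
where the old gap of $a_{k-1}$ is $0$. So $M$ preserves $\overline{F_0}$, and $P=F_0$. If $w\in\overline{F_0}$ and some $T_k(w)$ is positive, then $w_k\in F_k$, and hence $Mw\in F_0$. Otherwise the path does not move, so $Mw=w$ and every strategy used by $c$ has gap zero.

By \eqref{eq:positive}, $M$ is block triangular, with an identity block for the unused strategies and a block $M_0$ for the used ones. The previous paragraph shows that $M_0$ has positive entries. It has at least two rows, since a subgame with $N+2$ strategies has at most four profiles. Its determinant is $1$, so its Perron root exceeds $1$. Now apply Lemma~\ref{lem:cone} with $L=V$ and $\cone=\overline{F_0}$.

(b) Choose $\theta\in(0,1)$ with $\theta^K\lambda>1$. A strategy with gap at least $G$ has probability $O(1/G)$. So we can fix $G$ with two properties.
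\begin{enumerate}
\item[(i)] While all gaps outside $p_k$ are at least $G$, each changes at its (nonzero) BRD rate times a factor in $[\theta^{1/3},\theta^{-1/3}]$.
\item[(ii)] While all gaps outside $p_k\cup p_{k+1}$ are at least $G$, $\ell_k$ increases at rate at least $W_k/2$.
\end{enumerate}

Start at $w\in F_{k-1}$, with all coordinates at least a large number $y$. By (ii), the gap of $a_{k-1}$ reaches $G$ in time $O(1)$. By (i), the gap of $b_k$ then falls to $G$, while all other gaps outside $p_k$ grow and end up at least a constant times $y$. By (ii), the next switch comes within a further time $O(1)$, at a point $w'\in F_k$. Call this a \emph{passage}. Comparing with \eqref{eq:positive}, we have coordinatewise
\[
w'\ge\theta^{2/3}A_kw-O(1)\ge\theta A_kw,
\]
since every coordinate of $A_kw$ is at least a constant times $y$. By the time the gap of $b_k$ has fallen to $y/2$, that of $a_{k-1}$ is at least a constant times $y$. So $x(t)$ is within $O(1/y)$ of $\Gamma$ throughout the passage.

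A trajectory as in the statement goes through the final part of such a passage. By the same reasoning it stays within $O(1/m)$ of $\Gamma$ and reaches some $F_j$ at a point that is coordinatewise at least $\kappa m\hat w_j$, for a constant $\kappa>0$. The maps $A_k$ are nonnegative, so $n$ passages later the state is at least $\kappa m\theta^n\hat w_{j+n}$. Since $\hat w_{j+K}=\lambda\hat w_j$, these lower bounds remain above a constant times $m$, which justifies the induction, and they tend to infinity. Thus $x(t)$ stays within $O(1/m)$ of $\Gamma$ and converges to it.

For uniformity, fix any $m'>m$. By a time depending only on $m'$, either many passages have been completed or one passage has lasted a long time. In the second case, (i) shows that the gaps outside its two profiles have grown in proportion to that time. In both cases the hypothesis of (b) has been reached with $m'$ in place of $m$, and afterwards the distance to $\Gamma$ is $O(1/m')$.
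\end{proof}

\section{Finding stable cycles is hard}

By Theorem~\ref{thm:main}, we may now call a walk stable without naming a dynamic.

\begin{thm}\label{thm:hard}
Consider two-player games whose payoffs are multiples of $1/4$ in $[-10,1]$.
\begin{enumerate}
\item[(a)] Deciding whether there is a stable cycle is NP-complete. So is deciding whether there is a stable closed walk of length at most $K$, with $K$ in unary.
\item[(b)] Deciding whether there is a stable closed walk is complete for the recursively enumerable sets. In particular, no computable function of the game bounds the length of a shortest stable walk.
\end{enumerate}
In the negative instances of both reductions, no closed walk is even persistent under BRD.
\end{thm}

The idea is to make the walk trace the execution of a program. Registers are differences between scores. They change in multiples of a unit $\delta$, which is the total time spent at one reset strategy. Each reset makes $\delta$ so much larger that the old contents of the registers become negligible, and this makes a returning computation attracting.

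\subsection{From programs to games}

A \emph{program} has registers $1,\dots,d$ and a finite set of instructions, one of which is the start $q_0$. Each instruction $q$ has a vector $\alpha_q\in\{-2,\dots,2\}^d$, a tested register $j(q)$, and successors $q^+$ and $q^-$. Either successor may be a dead end $\bot$. We assume that every register is tested by some instruction. A \emph{path} is a sequence of instructions, each with a sign that selects the next.

A \emph{run} is a path from $q_0$ until its first return to $q_0$ that obeys the following rule. The register vector $y$ starts at $0$. Instruction $q$ adds $\alpha_q$ to $y$ and then takes the sign of $y_{j(q)}$, with a free choice if $y_{j(q)}=0$. A run is \emph{consistent} if its final vector $y^*$ has no zero entry and each free choice on register $j$ took the sign of $y^*_j$. The program is \emph{guarded} if, on every closed path avoiding $q_0$, some register is both changed by an instruction and tested with both signs.

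For each instruction $q$, the game has rows $\rr^q_1,\dots,\rr^q_4,\rr^q_+,\rr^q_-$ and columns $\cc^q_1,\dots,\cc^q_4,\cc^q_+,\cc^q_-$. They are joined by \emph{links}
\[
\rr^q_1\link\cc^q_1\link\rr^q_2\link\cc^q_2\link\rr^q_3\link\cc^q_3\link\rr^q_4\link\cc^q_4\link\rr^q_\pm\link\cc^q_\pm\link\rr_1^{q^\pm},
\]
where the last link is absent if $q^\pm=\bot$. We call $\rr^q_\pm$ \emph{test rows}. There are two further columns $\ee^q_1,\ee^q_2$, called \emph{timers}. Write $u(s\mid s')$ for the payoff to the owner of $s$ when the opponent plays $s'$, and $[\,\cdot\,]$ for an indicator. The payoffs are as follows.

\begin{enumerate}
\item If neither strategy is a timer, $u(s\mid s')$ is $1$ if $s'\link s$, is $0$ if $s\link s'$, and is $-10$ otherwise. The only exception is $u(\rr^q_\pm\mid\cc^q_\mp)=0$.
\item For $h=1,2$ and any row $s$,
\[
u(\ee^q_h\mid s)=\tfrac12u(\cc^q_h\mid s)+\tfrac12u(\cc^q_{h+1}\mid s)+\tfrac14[s=\rr^q_1]+\tfrac14[h=1][s=\rr_1^{q_0}].
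\]
\item Against $\ee^q_h$, the row $\rr^q_{h+1}$ earns $1$ and all other non-test rows earn $-10$. For every instruction $q'$,
\[
u(\rr^{q'}_-\mid\ee^q_h)=-8,\qquad u(\rr^{q'}_+\mid\ee^q_h)=-8+(-1)^{h+1}\alpha_q(j(q')).
\]
\end{enumerate}
In particular, $\ee^q_h$ earns $1/2$ against $\rr^q_{h+1}$, earns $-10$ against test rows, and earns at most $-4$ against all other rows.

Call a profile \emph{active} if its two strategies are linked, or if it is $\{\ee^q_h,\rr^q_{h+1}\}$ for some $q$ and $h$.

\begin{lem}\label{lem:active}
Every closed walk consists of active profiles. It follows the links along a closed path of the program, possibly visiting $\ee^q_h$ between $\cc^q_h$ and $\cc^q_{h+1}$.
\end{lem}
\begin{proof}
At a profile with $s\link s'$, the strategy $s'$ earns the maximum payoff $1$, and $s$ earns $0$. The improvements on $s$ are the successors of $s'$, together with $\ee^q_h$ if $s'=\rr^q_{h+1}$. At $\{\ee^q_h,\rr^q_{h+1}\}$ the only improvement is $\cc^q_{h+1}$. So no arc leaves the active profiles, and walks among them have the stated form.

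Suppose a closed walk consists of inactive profiles. Both players must move on it. At inactive profiles every non-test row earns the minimum payoff $-10$, so the row player only moves to test rows. Hence every row on the walk is a test row. But at inactive profiles with a test row, the column player always earns $-10$ and so cannot move.
\end{proof}

The \emph{stage} of a link $s\link s'$ lasts from the switch to $s'$ until the switch to a successor of $s'$. It includes any visit to a timer. Writing $w(s)$ for $w_s$, define linear functionals on $V$ by
\[
\rho^q_h=4w(\ee^q_h)-2w(\cc^q_h)-2w(\cc^q_{h+1}),\qquad\delta^q=\rho^q_1-\rho^q_2,\qquad\chi^q=w(\rr^q_+)-w(\rr^q_-).
\]
The payoffs give their rates of change. The functional $\rho^q_2$ grows at rate $1$ while $\rr^q_1$ is played. The functional $\delta^q$ grows at rate $1$ while $\rr_1^{q_0}$ is played. The functional $\chi^{q'}$ changes at rate $(-1)^{h+1}\alpha_q(j(q'))$ while $\ee^q_h$ is played. At all other times they are constant.

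Consider a polygonal path in $V$ that moves with the velocities $v(p)$ of the successive profiles of a closed walk. Call it \emph{admissible} if all durations are nonnegative and the strategies being played are always leaders, with ties allowed.

\begin{lem}\label{lem:facts}
On an admissible path the following hold.
\begin{enumerate}
\item[(i)] Each stage lasts at least $7$ times as long as the preceding one.
\item[(ii)] A visit to $\ee^q_h$ lasts exactly $\rho^q_h$. If this timer is skipped, then $\rho^q_h\le0$.
\item[(iii)] Executing $q$ with both timers adds $\alpha_q(j(q'))\,\delta^q$ to each $\chi^{q'}$.
\item[(iv)] A switch to $\rr^q_\pm$ requires $\pm\chi^q\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take consecutive links $s_0\link s_1\link s_2\link s_3$. The difference $w(s_1)-w(s_3)$ is nonnegative when the first stage begins. It grows at rate at least $7$ in that stage, because $s_1$ earns $1$ and $s_3$ earns at most $-6$. In the second stage it falls at rate $1$, and it ends nonpositive.

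(ii) In the stage of $\cc^q_h\link\rr^q_{h+1}$, the value $\rho=\rho^q_h$ is constant and $D=w(\cc^q_{h+1})-w(\cc^q_h)$ grows at rate $1$. The timer's score exceeds that of $\cc^q_h$ by $\rho/4+D/2$, and that of $\cc^q_{h+1}$ by $\rho/4-D/2$. So a visit begins at $D=-\rho/2$ and ends at $D=\rho/2$. A direct switch occurs at $D=0$ and requires $\rho\le0$.

Part (iii) follows from (ii) and the rates above. Part (iv) holds because the entering row is a leader.
\end{proof}

\subsection{Stable walks and runs}

\begin{lem}\label{lem:sound}
If the program is guarded and some closed walk is persistent under BRD, then the program has a run.
\end{lem}
\begin{proof}
Along a trajectory that follows the walk, stage lengths tend to infinity by Lemma~\ref{lem:facts}(i). So $\rho^q_h\to\infty$ for every instruction $q$ on the walk. By (ii) and periodicity, the walk skips no timer.

Suppose the corresponding program path avoids $q_0$. Then all $\delta^q$ are constant in time. They are linearly independent functionals, since each involves its own timers. So persistence lets us choose the initial point to make their values linearly independent over $\mathbb Q$. Let $j$ be the register provided by guardedness, and let $n_q$ count the visits to $q$ in a lap. By (iii), each lap adds the same nonzero amount $\sum_qn_q\alpha_q(j)\delta^q$ to every $\chi^{q'}$ with $j(q')=j$. Eventually these functionals all have the same strict sign at all times. This contradicts (iv), because $j$ is tested with both signs.

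So the path visits $q_0$. Consider a late moment at which the row player leaves $\rr_1^{q_0}$, and let $\Delta$ be the total time spent at that row so far. Until the next visit to that row, $\delta^q=\Delta+O(1)$ for all $q$, where the constant depends on the initial point. The stage that has just ended contains no timer and lasted at most $\Delta$. By (i), all earlier stages together lasted at most $\Delta/6+O(1)$. Hence $|\chi^q|\le\Delta/3+O(1)$ at this moment.

Follow the path until it returns to $q_0$, which takes a bounded number of steps. Let $y$ be the running sum of the vectors $\alpha_q$. By (iii), at each test
\[
|\chi^q-\Delta y_{j(q)}|\le\Delta/3+O(1).
\]
For large $\Delta$, (iv) forces the path to take the sign of the integer $y_{j(q)}$ whenever it is nonzero. So this part of the path is a run.
\end{proof}

\begin{lem}\label{lem:complete}
The closed walk that follows a consistent run, visiting all its timers, passes the test.
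\end{lem}
\begin{proof}
Let the run have $n$ steps, and let $\nu_j$ be the sign of $y^*_j$. Start the walk at the switch from $\rr_1^{q_0}$ to $\rr_2^{q_0}$. A lap has $10n$ stages, and $\rr_1^{q_0}$ is played only in the last two.

Let $L$ be the subspace on which all $\delta^q$ have a common value $\delta$, and $\chi^q$ has a value $\chi_{j(q)}$ that depends only on $j(q)$. It contains every $v(p)$. We apply Lemma~\ref{lem:cone} to
\[
\cone=\bigl\{w\in L\cap\overline{F_0}:\ \rho^q_2\ge0\text{ for all $q$ on the run},\ \ 0\le\nu_j\chi_j\le\delta/2\text{ for all }j\bigr\}.
\]

(\emph{Claim:} for $w\in\cone$, the path through $w_0,w_1,\dots,w_K$ is admissible, and $Mw\in\cone$.)

We argue by induction along the lap. It suffices to check that, among the strategies gaining on a leader, the one prescribed by the walk is the first to catch up, possibly with a tie. By the proof of Lemma~\ref{lem:active}, there is a competitor in only two cases.

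At $\{\cc^q_h,\rr^q_{h+1}\}$, the timer catches up no later than $\cc^q_{h+1}$. Indeed, $\rho^q_h$ is nonnegative at the start and never decreases. At $\{\rr^q_4,\cc^q_4\}$, the two test rows gain at the same rate. With $j=j(q)$, Lemma~\ref{lem:facts}(iii) shows that their scores differ by
\begin{equation}\label{eq:test}
\chi_j(w)+\delta(w)y_j .
\end{equation}
If $y_j\neq0$, this has weakly the sign of $y_j$. If $y_j=0$, it has weakly the sign $\nu_j$. In both cases that is the sign taken by the run. So the path is admissible.

The first stage contains $\ee_1^{q_0}$ and so lasts at least $\rho_1^{q_0}(w)\ge\delta(w)$. The length of the last stage is added to $\delta$. Lemma~\ref{lem:facts} and the bounds $1\le|y_j^*|\le2n$ now give
\begin{equation}\label{eq:return}
\delta(Mw)\ge7^{10n-1}\delta(w),\qquad\delta(w)\le\nu_j\chi_j(Mw)\le(2n+1)\delta(w).
\end{equation}
Since $7^{10n-1}>2(2n+1)$, we get $Mw\in\cone$.

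(\emph{Claim:} if $w\in\cone$ and $Mw\ne w$, then $M^3w\in P\cap\intr\cone$.)

Some stage of the first lap has positive length, and then so do all later stages. Hence $\delta(Mw)>0$. By \eqref{eq:return} and the growth of $\rho^q_2$, the inequalities on $\rho^q_2$ and $\chi_j$ are strict at $M^2w$ and at all later iterates. So from the third lap on, every timer on the run has $\rho^q_h>0$, and \eqref{eq:test} is nonzero at every test. It remains to exclude additional leaders at switches.

Consider the stage of a link $s_1\link s_2$ after the first stage of the third lap, and let it end with the switch to $s_3$. Throughout the stage $s_2$ earns $1$. Every other strategy of its owner earns less, except the twin of a test row, which trails by the nonzero amount \eqref{eq:test}. So $s_2$ is its owner's only leader at all times in the stage after the start.

The same argument, applied to the preceding stage, shows that $s_1$ is its owner's only leader at the start. In particular, the switches of this stage occur strictly after the start. Only the successors of $s_2$ and the timer, if there is one, gain on $s_1$. If $s_3$ is a test row, its twin trails it strictly. If there is a timer, then $s_3$ trails by $\rho^q_h/2$ when the timer enters, and $s_1$ trails by $\rho^q_h/2$ when it leaves. Thus no switch has an additional leader, which proves the claim.

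Finally, give $\rr_1^{q_0},\rr_2^{q_0},\cc_1^{q_0}$ the score $0$, all other non-timers the score $-1$, and each $\ee^q_h$ the average score of $\cc^q_h$ and $\cc^q_{h+1}$. All the functionals $\rho^q_h,\delta^q,\chi^q$ vanish at this point, so it lies in $\cone$. Its first stage has length $1$. Hence $\delta$ is positive after one lap and grows exponentially by \eqref{eq:return}. Lemma~\ref{lem:cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The test gives membership in NP for (a), and recursive enumerability for (b). The game is computable from the program in polynomial time. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to construct guarded programs that have a consistent run in positive instances and no run in negative ones.

(a) Take a 3SAT formula with variables $1,\dots,d$. For each $j$ in turn, the program tests $y_j$, which is still zero, and so chooses a sign freely. The first of these tests is $q_0$. According to the sign, the next instruction adds $+1$ or $-1$ to $y_j$, tests $y_j$, and proceeds on either outcome.

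The program then tests the literals of each clause in turn. A true literal leads to the next clause, or to $q_0$ after the last clause. Three false literals lead to $\bot$. No closed path avoids $q_0$, so the program is guarded. Its runs correspond to the satisfying assignments. Each run is consistent and repeats no instruction, so its walk is a cycle of length at most $12$ times the number of instructions.

(b) Halting of a two-counter machine started with empty counters is complete for the recursively enumerable sets \cite{Min}. Use three registers, and let $q_0$ add $(-1,-1,-1)$. Represent the value $n_j$ of counter $j$ by $y_j=2n_j-1$. An increment or decrement adds $\pm2$, a zero test is a sign test, and halting leads to $q_0$. Instructions that need no test have equal successors.

After each machine instruction insert two more. The first adds $2$ to $y_3$ and requires the sign $+$. The second subtracts $2$ from $y_3$ and requires the sign $-$. The other outcomes lead to $\bot$. Every closed path avoiding $q_0$ contains such a pair, so the program is guarded. The registers are odd at every test and at the end. So a run exists exactly when the machine halts, and that run is consistent.
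\end{proof}

\subsection{Stable cycles need not alternate}

At each timer the column player moves twice in a row, so the games above already refute the alternation conjecture of \cite{BP}. One timer is enough.

\begin{prop}\label{prop:alt}
A nonempty open set of $3\times4$ games has a stable cycle of length seven in which the column player moves twice in a row.
\end{prop}
\begin{proof}
Take Shapley's game. Its six-cycle passes the test by Theorem~\ref{thm:sink}, with data $M,\lambda,\hat w$, where we start the cycle at a move of the row player. The column player moves $\cc_1\to\cc_2\to\cc_3\to\cc_1$. Add a column $\ee$ whose payoffs to both players are the averages of those for $\cc_1$ and $\cc_2$, with a small bonus $\epsilon>0$ for the column player. Insert $\ee$ into the cycle between $\cc_1$ and $\cc_2$.

Use $\rho=4w(\ee)-2w(\cc_1)-2w(\cc_2)$ as the new coordinate. It grows at the constant rate $4\epsilon$. Let $\tau(w)$ be the lap time of the six-cycle. At $\epsilon=0$, the visit to $\ee$ is centered on the old switching time, so it has no net effect on the old coordinates. The new Poincar\'e matrix is then $M\oplus1$, and the lap time is still $\tau$.

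For small $\epsilon$ the new matrix therefore has a simple dominant eigenvalue $\lambda+O(\epsilon)$, with eigenvector $(\hat w,0)+O(\epsilon)$. The last coordinate of the eigenvector equation gives
\[
\rho=\frac{4\epsilon\,\tau(\hat w)}{\lambda-1}+O(\epsilon^2)>0 .
\]
As in Lemma~\ref{lem:facts}(ii), $\rho>0$ means that $\cc_2$ trails strictly when $\ee$ enters, and $\cc_1$ trails strictly when $\ee$ leaves. All the other inequalities that define $P$ are already strict at $\epsilon=0$. In particular, at the other five switches the gap of $\ee$ is the average of the gaps of $\cc_1$ and $\cc_2$, which is positive. So the seven-cycle passes the test. Passing the test is an open condition on the payoffs.
\end{proof}

\section{Conclusions and open problems}

Among mean-based dynamics, the stability of a cycle depends only on the game. It can be checked in polynomial time, while deciding whether a stable cycle exists is NP-complete, and the same question for walks is undecidable. Three questions remain.

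\begin{itemize}
\item (Borderline walks.) Example~\ref{ex:literal} uses exact indifference, and Proposition~\ref{prop:weak} leaves out limits with additional ties and leading eigenvalues of equal modulus. Do Definition~\ref{def:stable} and the definition of \cite{BP} agree for almost every game?
\item (Few strategies.) Our reductions use many strategies for both players. Is the existence of a stable walk decidable in $3\times3$ games, or in $3\times n$ games?
\item (Other dynamics.) Theorem~\ref{thm:main} does not address rules outside the mean-based class, such as general swap-regret minimizers. Is there a comparable test for their cycles?
\end{itemize}

\end{document}
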